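\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\spinc}{$\mathrm{Spin}^c$}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}

\begin{document}
\title{Gluing Seiberg-Witten Invariants\\ along Seifert Fibered Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Mayer-Vietoris formula for the Seiberg-Witten invariant of a
closed four-manifold which is cut along a Seifert fibered rational
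homology sphere. Each piece is closed up by a plumbing, and the invariant
is an explicit bilinear expression in the invariants of the two resulting
closed manifolds. Using the recent simple type theorem, we then show that,
under mild assumptions on $b^+$, all terms coming from positive-dimensional
families of vortices vanish and the relative invariants are of simple type.
\end{abstract}

\tableofcontents

\section{Introduction}

Outside of K\"ahler and symplectic geometry, Seiberg-Witten invariants are
mostly computed by cutting a four-manifold into pieces. There are product
formulas along $S^1\times\Sigma$ \cite{mst}, \cite{mw}, along $T^3$
\cite{mms}, along certain circle bundles \cite{ms}, \cite{os1} and along
lens spaces \cite{fs}. They are useful because the answer is again
expressed by invariants of \emph{closed} manifolds. Floer homology
\cite{km} gives a pairing formula along any three-manifold, but leaves one
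with the task of identifying the two classes to be paired.

Seifert fibered spaces are the natural next case. Mrowka, Ozsv\'ath and Yu
\cite{moy} identified the irreducible monopoles on them with vortices on
the base orbifold. When the base is a sphere these form projective spaces,
whose dimensions can be arbitrarily large. With such examples in mind,
Safari \cite{s} glued monopoles over a positive-dimensional moduli space,
as a step toward a Mayer-Vietoris theorem. Two questions then arise. Can
the invariant of the glued manifold be written in terms of closed
invariants attached to the pieces? And what do the positive-dimensional
families contribute? We answer both for Seifert fibered rational homology
spheres.

To be precise, let $Y$ be the circle bundle of an orbifold line bundle $N$
of negative degree over an orbifold sphere. Up to orientation, every
Seifert fibered rational homology sphere with orientable base is of this
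form. Then $Y$ bounds a negative definite star-shaped plumbing $P$, and
$-Y$ bounds the dual plumbing $Q$, which has $b^+(Q)=1$. Suppose that a
closed, connected, oriented four-manifold $X$ is split as $X^-\cup X^+$,
with $\partial X^-=Y$ and $\partial X^+=-Y$. We close up the pieces by
setting
\[
Z^+=P\cup X^+,\qquad Z^-=X^-\cup Q .
\]
Let $\fs=\fs^-\cup\fs^+$ be a \spinc-structure on $X$. Its restriction to
$Y$ corresponds to an orbifold line bundle $E$, defined up to powers of
$N$. In section~\ref{caps} we define extensions $\fp_n$ over $P$ and
$\fq_n$ over $Q$, for $n\in\Z$. We put
\[
a_n=\SW(Z^+,\fp_n\cup\fs^+),\qquad b_n=\SW(Z^-,\fs^-\cup\fq_n),\qquad
\Delta(n)=\chi(E\otimes N^{-n}).
\]
The integers $\Delta(n)$ are given in terms of the Seifert invariants by
formula (\ref{delta}). When $\Delta(n)\neq0$, the vortices on
$E\otimes N^{-n}$ or on its Serre dual form a projective space of complex
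dimension $|\Delta(n)|-1$. The irreducible components found in \cite{moy}
are among these spaces. Call $n$ \emph{solitary} if $\Delta(n)=\pm1$ and
the nearest non-zero terms of the sequence $\Delta$ on both sides of $n$
have the sign opposite to that of $\Delta(n)$.

Here is an outline of the argument. The union $P\cup Q$ is a rational
surface, and we compute its invariants on all the structures
$\fp_n\cup\fq_l$. The resulting matrix is triangular. Comparing its rank
with N\'emethi's calculation \cite{n}, we find that the cap $P$ supplies a
basis of the Floer homology of $Y$ and that $Q$ supplies the dual basis.
Expanding the class of $X^-$ in this basis gives the formula. Every factor
in it is an invariant of a closed manifold, so the simple type theorem of
He, Li and Wang \cite{hlw} can be applied to the factors separately.

Reading off a gluing matrix from a K\"ahler model is a familiar device; see
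\cite{mw}. The description of Floer homology through the plumbing $P$ is
due to Ozsv\'ath and Szab\'o \cite{os2} and N\'emethi \cite{n} in the
Heegaard setting, and to Dai, Sasahira and Stoffregen \cite{dss} for Floer
spectra. What we add is the dual basis, the formula, and the vanishing
statements (2) and (3) below.

\begin{thm*}
Let $X=X^-\cup X^+$ be as above, with $b^+(X)\geq2$ and $b^+(X^+)\geq1$,
and let $\fs$ be a \spinc-structure whose moduli space has formal dimension
zero.
\begin{enumerate}
\item With the orientations and chambers of sections~\ref{rud} and
\ref{model},
\[
\SW(X,\fs)=\sum_{n\in\Z}\,(a_nb_{n+1}-a_{n+1}b_n),
\]
and the sum is finite.
\item If $b^+(X^-)\geq1$ and $b^+(X^+)\geq2$, then the $n$-th term vanishes
unless $n$ is solitary.
\end{enumerate}
Moreover, let $W$ be any compact, connected, oriented four-manifold such
that either $\partial W=Y$ and $b^+(W)\geq1$, or $\partial W=-Y$ and
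$b^+(W)\geq2$.
\begin{enumerate}\setcounter{enumi}{2}
\item The relative invariant of every \spinc-structure on $W$, in monopole
Floer homology over any field, is annihilated by $U$. Neither bound on
$b^+$ can be lowered.
\end{enumerate}
\end{thm*}

Part (2) can be drastic. In example~\ref{example} the reduced Floer
homology has rank $\lfloor k^2/4\rfloor$, yet only two terms survive. Part
(3) restricts symplectic fillings; see corollary~\ref{fill}. Part (1) does
not use the preprint \cite{hlw}, while parts (2) and (3) do. We obtain no
such formula for an arbitrary three-manifold. Nor do we treat bases of
positive genus, or the case $b^+(X^+)=0$.

\section{Rudiments}\label{rud}

We collect here our notation and the results that will be quoted. All
four-manifolds are smooth, compact, connected and oriented. If $W$ is
closed, or is bounded by a rational homology sphere, set
\[
d(W,\fs)=\tfrac14\bigl(c_1(\fs)^2-2\chi(W)-3\sigma(W)\bigr)\in\Q .
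\]
This is additive under gluing along a rational homology sphere $Y$. Since
$H^1(Y;\Z)=0$, two \spinc-structures $\fs$ and $\fs'$ which agree on $Y$
glue to a unique structure $\fs\cup\fs'$.

For a closed manifold $Z$ with $b^+\geq1$, the integer $d=d(Z,\fs)$ is the
formal dimension of the moduli space. The invariant $\SW(Z,\fs)$ is the
evaluation of $U^{d/2}$ on that space, where $U$ is the point class. It is
zero if $d$ is odd or negative. When $b^+=1$ there are two chambers,
labelled by the orientations of $H^+(Z)$, and two invariants $\SW_\pm$. If
also $b_1=0$ and $d\geq0$ is even, crossing the wall changes the moduli
space by a copy of $\mathbb{CP}^{d/2}$. We choose the sign of $U$ so that
it is the positive generator there. Then
\begin{equation}\label{wall}
\SW_+(Z,\fs)-\SW_-(Z,\fs)=\pm1,
\end{equation}
with a sign which depends on the homology orientation but not on $\fs$
\cite[\S27.5]{km}.

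The simple type theorem is the following statement
\cite[Corollary 1.3]{hlw}. We use it in the form quoted in
\cite[Theorem 2.1]{lq}.

\begin{description}
\item[(ST)] If $Z$ is closed, $b^+(Z)\geq2$ and $\SW(Z,\fs)\neq0$, then
$d(Z,\fs)=0$.
\end{description}

Now fix a field $\F$. For a rational homology sphere $Y$ with a
\spinc-structure $\ft$, let $M=M(Y,\ft)$ be the monopole Floer homology
$\widehat{HM}_*(Y,\ft;\F)$. It is a finitely generated graded
$\F[U]$-module of rank one, with $\deg U=-2$. Its torsion submodule
$T=T(Y,\ft)$ is the reduced Floer homology. We need the gluing theory of
\cite[\S\S3.4--3.6, 26, 27]{km}, in the following form.

\begin{description}
\item[(F1)] If $\partial(W,\fs)=(Y,\ft)$, there is a relative invariant
$\phi(W,\fs)\in M$. We normalize the grading so that its degree is
$d(W,\fs)$. It lies in $T$ if $b^+(W)\geq1$.

\item[(F2)] If $\partial(V,\fs')=(-Y,\ft)$ and $b^+(V)\geq1$, there is a
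linear map $\psi(V,\fs')\colon M\to\F$ such that
\[
\psi(V,\fs')\bigl(U^j\phi(W,\fs)\bigr)=\SW(W\cup V,\fs\cup\fs')
\]
whenever $d(W\cup V,\fs\cup\fs')=2j$ with $j$ a non-negative integer.

\item[(F3)] There is a perfect pairing $T(Y,\ft)\times T(-Y,\ft)\to\F$, for
which $U$ is self-adjoint up to sign, such that
$\langle z,\phi(V,\fs')\rangle=\pm\psi(V,\fs')(z)$ for all $z\in T(Y,\ft)$.
\end{description}

Here each piece carries a fixed homology orientation, and a union carries
the composite one. The map $\psi$ counts monopoles on $V$ for a
perturbation which admits no reducible solution. If $b^+(V)\geq2$ it is
independent of this choice. If $b^+(V)=1$ such perturbations form two
chambers, and we fix one by orienting $H^+(V)$. There are then no
reducibles on $W\cup V$ when the neck is long, which is all that the
composition law requires. When $b^+(W\cup V)=1$, the right side of (F2) is
the invariant in the chamber given by the same orientation. The numbers
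$a_n$ and $b_n$ are to be read in this way; if $b^+(X^+)=1$, either
orientation of $H^+(X^+)$ may be used, the same for all $n$.

We turn to Seifert spaces. Let the base be $\PP^1$, with orbifold points
$x_1,\dots,x_\nu$ of orders $\alpha_1,\dots,\alpha_\nu$, and let $x_0$ be
an ordinary point. We write orbifold line bundles additively, as rational
divisors:
\[
N=e\,x_0+\sum_{i=1}^\nu\frac{\omega_i}{\alpha_i}\,x_i,\qquad
E=\beta_0\,x_0+\sum_{i=1}^\nu\frac{\beta_i}{\alpha_i}\,x_i .
\]
Here $0<\omega_i<\alpha_i$, $\gcd(\omega_i,\alpha_i)=1$ and $\deg N<0$. We
orient $Y$ as the boundary of the disk bundle of $N$. Pull-back identifies
$H^2(Y;\Z)$ with the group of orbifold line bundles modulo $N$ \cite{moy}.
Thus every \spinc-structure $\ft$ on $Y$ is obtained from the canonical one
by twisting with some $E$. Fix such an $E$ for each $\ft$. Then
\begin{equation}\label{delta}
\Delta(n)=\chi\bigl(\cO_{\PP^1}(\lfloor E-nN\rfloor)\bigr)
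=1+\beta_0-ne+\sum_{i=1}^\nu
\Bigl\lfloor\frac{\beta_i-n\omega_i}{\alpha_i}\Bigr\rfloor .
\end{equation}
Another choice of $E$ only translates this sequence. Define
$\tau\colon\Z\to\Z$ by $\tau(0)=0$ and $\tau(n+1)-\tau(n)=\Delta(n)$. Since
$\deg N<0$, we have $\tau(n)\to+\infty$ as $n\to\pm\infty$. So for
$h\in\Z$ the set
\[
S_h=\{n\in\Z:\tau(n)\leq h\}
\]
is finite. A \emph{component} of a subset of $\Z$ is a maximal string of
consecutive integers in it. Let $c_\ft(h)$ be the number of components of
$S_h$.

\begin{description}
\item[(N1)] $\displaystyle\sum_\ft\dim_\F T(Y,\ft)
=\sum_\ft\ \sum_{h\geq\min\tau}\bigl(c_\ft(h)-1\bigr)$.

\item[(N2)] For each $\ft$, the generator of $M/T\cong\F[U]$ has degree
$d(P,\fp)$ for some \spinc-structure $\fp$ on $P$ extending $\ft$.
\end{description}

In Heegaard Floer homology these are results of N\'emethi
\cite[Theorem 8.3 and \S11]{n}; for lens spaces they are classical. He
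works over $\Z$, and the groups are free. He also restricts $\tau$ to
$n\geq0$, but his choice of $E$ satisfies $\Delta(n)\leq0$ for all $n<0$,
so the number of components is the same. The statements carry over to
monopoles by the isomorphism of \cite{klt}, which respects absolute
gradings \cite{cg}, \cite{hr}, \cite{r}. We will not need to know that this
isomorphism commutes with cobordism maps.

\section{The Gluing Theorem}

\subsection{Capping the Pieces}\label{caps}

Let $p\colon\bar R\to\PP^1$ be the fiberwise compactification of the total
space of $N$, as in \cite{p}. It is a normal projective surface, with a
zero section $C_-$ and a section at infinity $C_+$. Its only singularities
are cyclic quotient points, on these two sections over
$x_1,\dots,x_\nu$. The fiber over $x_i$ has multiplicity $\alpha_i$, so
$p^*N$ and $p^*E$ are Weil divisors. The fiber coordinate is a rational
function $u$ with
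\[
\operatorname{div}u=C_--C_+-p^*N .
\]
Let $\pi\colon R\to\bar R$ be the minimal resolution. The hypersurface $Y$
divides $R$ into two parts. The one lying over the side of $C_-$ is the
plumbing $P$, and the other is $Q$. The surface $R$ is rational, so
$b_1(R)=0$ and $b^+(R)=1$. As $C_-^2=\deg N<0$, the part $P$ is negative
definite, and hence $b^+(Q)=1$.

For integers $n$ and $l$, set
\[
D_{n,l}=p^*E-nC_-+(l-1)C_+,\qquad
L_{n,l}=\pi^*\cO_{\bar R}(D_{n,l})/\text{torsion}.
\]
For a reflexive sheaf $\mathcal F$ on a surface with quotient
singularities, the sheaf $\pi^*\mathcal F/\text{torsion}$ is locally free,
its direct image is $\mathcal F$, and its higher direct images vanish
\cite{es}. Thus $L_{n,l}$ is a line bundle on $R$ with the same cohomology
as $\cO_{\bar R}(D_{n,l})$.

The restriction of $L_{n,l}$ to $P$ does not depend on $l$, and its
restriction to $Q$ does not depend on $n$. On $Y$ it is the pull-back of
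$E$. So the canonical \spinc-structure of $R$, twisted by $L_{n,l}$, has
the form
\[
\fp_n\cup\fq_l ,
\]
where $\fp_n$ lives on $P$, $\fq_l$ lives on $Q$, and both extend $\ft$.
This defines the structures used in the introduction.

\begin{lemma}\label{cohomology}
We have $\chi(L_{n,l})=\tau(l)-\tau(n)$. Moreover $H^0(L_{n,l})=0$ if
$l\leq n$, and $H^2(L_{n,l})=0$ if $l\geq n$.
\end{lemma}

\begin{proof}
The open sets $\bar R\setminus C_+$ and $\bar R\setminus C_-$ are affine
over $\PP^1$. On their intersection, the local sections of $\cO(D_{n,l})$
are the finite sums $\sum u^jg_j$, where $g_j$ is a rational function on
the base with $\operatorname{div}g_j+E-jN\geq0$. The $j$-th summand extends
over $C_-$ exactly when $j\geq n$, and over $C_+$ exactly when $j<l$. The
\v Cech complex of this cover therefore gives
\[
p_*\cO(D_{n,l})=\bigoplus_{n\leq j<l}\cO(\lfloor E-jN\rfloor),\qquad
R^1p_*\cO(D_{n,l})=\bigoplus_{l\leq j<n}\cO(\lfloor E-jN\rfloor).
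\]
All three claims follow from the Leray spectral sequence and
(\ref{delta}).
\end{proof}

\subsection{Gluing the Two Caps}\label{model}

The index of the Dirac operator of $\fp_n\cup\fq_l$ is $\chi(L_{n,l})$, so
\begin{equation}\label{dim}
d(P,\fp_n)+d(Q,\fq_l)=2\bigl(\tau(l)-\tau(n)-1\bigr).
\end{equation}
Give $R$ a K\"ahler metric, twist the canonical structure by a line bundle
$L$, and perturb the equations by a large multiple of the K\"ahler form.
For one sign of the multiple, a solution gives a non-zero holomorphic
section of $L$. For the other sign it gives one of $K_R\otimes L^{-1}$
\cite[Chapter 7]{m}. Call these the plus and minus chambers. By Serre
duality,
\begin{equation}\label{kahler}
H^0(L)=0\ \Rightarrow\ \SW_+=0,\qquad H^2(L)=0\ \Rightarrow\ \SW_-=0 .
\end{equation}
From now on $H^+(Q)=H^+(R)$ is oriented by the plus chamber. We choose the
homology orientation of $Q$ so that the sign in (\ref{wall}) for $R$ is
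positive. Write
\[
\phi_n=\phi(P,\fp_n)\in M,\qquad \psi_l=\psi(Q,\fq_l)\colon M\to\F .
\]

It is convenient to regrade $M$. We say that the degree $d(P,\fp_0)-2h$ has
\emph{level} $h$, and we write $M_h$ and $T_h$ for the parts of that level.
Then $U$ raises the level by one, and by (\ref{dim}) the class $\phi_n$ has
level $\tau(n)$. For $h\in\Z$, define
\[
y_{n,h}=U^{h-\tau(n)}\phi_n\in M_h\quad(n\in S_h),\qquad
\lambda_{l,h}=\psi_l\circ U^{\tau(l)-h-1}\colon M_h\to\F\quad(l\notin S_h).
\]
Both exponents are non-negative.

\begin{lemma}\label{triangular}
For $n\in S_h$ and $l\notin S_h$,
\[
\lambda_{l,h}(y_{n,h})=
\begin{cases}1&\text{if }n<l,\\0&\text{if }n>l.\end{cases}
\]
\end{lemma}

\begin{proof}
The total exponent of $U$ is $\tau(l)-\tau(n)-1\geq0$. By (\ref{dim}) and
(F2), the left side is $\SW_+(R,\fp_n\cup\fq_l)$. If $n>l$, this vanishes
by lemma~\ref{cohomology} and (\ref{kahler}). If $n<l$, then $\SW_-$
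vanishes for the same reason, and (\ref{wall}) gives $\SW_+=1$.
\end{proof}

\subsection{Spanning the Floer Homology}

For a component $I$ of $S_h$, write $I^-=\min I-1$ and $I^+=\max I+1$.
These two integers lie outside $S_h$.

\begin{prop}\label{basis}
The space $M_h$ is zero unless $h$ is an integer with $h\geq\min\tau$. For
such $h$, the class $y_{n,h}$ depends only on the component $I$ of $S_h$
containing $n$; call it $y_I$. The classes $y_I$ form a basis of $M_h$, and
every $z\in M_h$ satisfies
\begin{equation}\label{expand}
z=\sum_I\bigl(\lambda_{I^+,h}(z)-\lambda_{I^-,h}(z)\bigr)\,y_I .
\end{equation}
The map $\lambda_{l,h}$ depends only on the component of $\Z\setminus S_h$
containing $l$.
\end{prop}

\begin{proof}
Let $h\geq\min\tau$ be an integer. List the components of $S_h$ from left
to right as $I_1,\dots,I_c$, and choose $n_i\in I_i$. By
lemma~\ref{triangular}, the matrix with entries
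$\lambda_{I_k^+,h}(y_{n_i,h})$ is triangular with ones on the diagonal. So
the $y_{n_i,h}$ are linearly independent. Since $M/T$ has dimension at most
one in each degree,
\[
\dim T_h\geq\dim M_h-1\geq c_\ft(h)-1 .
\]
Add these inequalities over all such $h$ and all $\ft$. By (N1), each of
them is an equality, and $T$ vanishes in all the remaining levels. In
particular $\dim M_h=c$. Hence the $y_{n_i,h}$ form a basis, and the maps
$\lambda_{l,h}$ separate the points of $M_h$.

Lemma~\ref{triangular} now shows that $y_{n,h}$ depends only on the
component of $n$, and $\lambda_{l,h}$ only on that of $l$. It also shows
that $\lambda_{I^+,h}-\lambda_{I^-,h}$ takes the value $1$ on $y_I$ and $0$
on the other basis vectors. This is (\ref{expand}).

It remains to see that the level $h_0$ of the generator of $M/T$ is an
integer, and is at least $\min\tau$. Take $\fp$ as in (N2), so that
$d(P,\fp)=d(P,\fp_0)-2h_0$. As $R$ is rational, $\fp\cup\fq_l$ is the
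canonical structure twisted by a holomorphic line bundle $L_l$. By
(\ref{dim}),
\[
\chi(L_l)=\tau(l)-h_0,
\]
so $h_0\in\Z$. The bundles $L_{l+1}\otimes L_l^{-1}$ and
$L_{0,l+1}\otimes L_{0,l}^{-1}$ have the same Chern class, since they agree
on $P$ and on $Q$. So the degree of $L_l$ on a general fiber of
$R\to\PP^1$ increases by one with $l$. Choose $l$ for which this degree is
$-1$. Then $K_R\otimes L_l^{-1}$ also has degree $-1$ on a general fiber,
so $H^0(L_l)=H^2(L_l)=0$. Thus $\chi(L_l)\leq0$, which says that
$h_0\geq\tau(l)$.
\end{proof}

\subsection{Gluing the Invariants}\label{glue}

We now prove part (1) of the theorem. Take $\F=\Q$, and set
\[
z=\phi(X^-,\fs^-),\qquad \psi=\psi(X^+,\fs^+).
\]
Let $h$ be the level of the degree $d(X^-,\fs^-)$. Since $d(X,\fs)=0$, we
have $\SW(X,\fs)=\psi(z)$ by (F2). By (\ref{dim}),
\begin{equation}\label{dims}
d(Z^+,\fp_n\cup\fs^+)=2\bigl(h-\tau(n)\bigr),\qquad
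d(Z^-,\fs^-\cup\fq_l)=2\bigl(\tau(l)-h-1\bigr).
\end{equation}
If $h$ is not an integer, or if $h<\min\tau$, then $z=0$ by
proposition~\ref{basis}. In these cases the first dimension in
(\ref{dims}) is odd or negative for every $n$. So all the $a_n$ vanish and
the formula holds.

Otherwise, (F2) and (\ref{dims}) give
\begin{equation}\label{ab}
a_n=\begin{cases}\psi(y_{n,h})&n\in S_h,\\0&n\notin S_h,\end{cases}
\qquad
b_l=\begin{cases}0&l\in S_h,\\\lambda_{l,h}(z)&l\notin S_h.\end{cases}
\end{equation}
Applying $\psi$ to (\ref{expand}), we obtain
\[
\SW(X,\fs)=\sum_I\bigl(a_{\max I}\,b_{I^+}-a_{\min I}\,b_{I^-}\bigr).
\]
By (\ref{ab}), the product $a_nb_{n+1}$ vanishes unless $n=\max I$ for some
component $I$. Likewise $a_{n+1}b_n$ vanishes unless $n+1=\min I$ for some
$I$. So the last sum equals $\sum_n(a_nb_{n+1}-a_{n+1}b_n)$, and it has
finitely many non-zero terms. \qed

\medskip
{\bf Remark.} In a non-zero product belonging to the $n$-th term, the two
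dimensions (\ref{dims}) add up to $2(|\Delta(n)|-1)$. This is the real
dimension of the $n$-th space of vortices. It is the count one expects from
a fiber product over that space, as in \cite{s}.

\subsection{Discarding the Positive-Dimensional Terms}

We next prove part (2). Under its hypotheses, $Z^+$ and $Z^-$ both have
$b^+\geq2$. We may assume that $h$ is an integer with $h\geq\min\tau$,
since otherwise every term is zero. By (ST) and (\ref{dims}),
\[
a_n\neq0\ \Rightarrow\ \tau(n)=h,\qquad
b_l\neq0\ \Rightarrow\ \tau(l)=h+1 .
\]
On the other hand, by (\ref{ab}) and proposition~\ref{basis}, the sequence
$a$ is constant on each component of $S_h$, and $b$ is constant on each
component of the complement.

Suppose that $a_nb_{n+1}\neq0$. Let $I$ be the component of $S_h$
containing $n$, and let $J$ be the component of $\Z\setminus S_h$
containing $n+1$. Then $\tau=h$ on all of $I$ and $\tau=h+1$ on all of $J$.
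In particular $\Delta(n)=1$, and $J$ is finite. The last non-zero term of
$\Delta$ before $n$ is the step from $I^-$ into $I$, which is negative. The
first one after $n$ is the step from $\max J$ back into $S_h$, which is
negative as well. So $n$ is solitary. If $a_{n+1}b_n\neq0$, the same
argument applies with left and right exchanged. \qed

\medskip
The following proposition is the first assertion of part (3). The field
$\F$ is again arbitrary.

\begin{prop}\label{relative}
If $\partial W=Y$ and $b^+(W)\geq1$, or if $\partial W=-Y$ and
$b^+(W)\geq2$, then $U\phi(W,\fs)=0$ for every $\fs$.
\end{prop}

\begin{proof}
Suppose first that $\partial W=Y$, and let $h$ be the level of
$z=U\phi(W,\fs)$. We may assume that $M_h\neq0$. For $l\notin S_h$,
\[
\lambda_{l,h}(z)=\psi_l\bigl(U^{\tau(l)-h}\phi(W,\fs)\bigr)
=\SW(W\cup Q,\fs\cup\fq_l).
\]
The formal dimension here is $2(\tau(l)-h)>0$, and $b^+(W\cup Q)\geq2$. So
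all these numbers vanish by (ST), and $z=0$ by (\ref{expand}).

Now let $\partial W=-Y$, and put $\psi=\psi(W,\fs)$. This map vanishes
outside the degree $-d(W,\fs)$. For $j\geq1$, the number $\psi(U^j\phi_n)$
is therefore either zero for reasons of degree, or an invariant of
$P\cup W$ in formal dimension $2j$, which is zero by (ST). The classes
$\phi_n$ generate $M$ over $\F[U]$ by proposition~\ref{basis}, so
$\psi\circ U=0$. By (F1) the class $\phi(W,\fs)$ is torsion. By (F3),
$U\phi(W,\fs)$ pairs trivially with all of $T(Y,\ft)$, and hence is zero.
\end{proof}

The next example illustrates part (2), and completes the proof of part (3).

\begin{ex}\label{example}
Let $k\geq2$. Take $2k+1$ orbifold points of order two, with $e=-k-1$ and
$E=0$. Then $\deg N=-\frac12$, and (\ref{delta}) gives
\[
\Delta(2j)=j+1,\qquad\Delta(2j+1)=j+1-k .
\]
Counting the components of the sets $S_h$, we find that the reduced Floer
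homology in this \spinc-structure has rank
$\sum_{i=1}^{k-1}\min(i,k-i)=\lfloor k^2/4\rfloor$. The only solitary
integers are $0$ and $2k-3$. So whenever $b^+(X^-)\geq1$ and
$b^+(X^+)\geq2$,
\[
\SW(X,\fs)=a_0b_1-a_{2k-2}\,b_{2k-3}.
\]

Now let $k=2m$ and $l=2m-1$, so that $\Delta(l-1)=m$ and $\Delta(l)=-m$.
Put $h=\tau(l)-m$ and $z=y_{l-1,h}-y_{l+1,h}$. The integers $l-1$ and $l+1$
lie in the same component of $S_{h+m}$, so $U^mz=0$. By
lemma~\ref{triangular}, $\psi_l(U^{m-1}z)=1$. It follows from (F3) that
\[
U^{m-1}\phi(Q,\fq_l)\neq0 .
\]
Thus, for boundary $-Y$ and $b^+=1$, no fixed power of $U$ annihilates all
the relative invariants. For boundary $Y$ and $b^+=0$, the classes
$U^j\phi_n$ are all non-zero by proposition~\ref{basis}. \qed
\end{ex}

We end with an application. Take $\F=\Z/2$. A contact structure $\xi$ on a
rational homology sphere $Y'$ has a contact class
$c(\xi)\in\check{HM}(-Y')$, and this group is the graded dual of
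$\widehat{HM}_*(Y')$. For a strong symplectic filling $(W,\omega)$ one has
$\langle c(\xi),\phi(W,\fs_\omega)\rangle=1$ \cite{ec}. Ozsv\'ath, Stipsicz
and Szab\'o \cite{oss} studied contact classes which are divisible by
\emph{every} power of $U$; by (F1), these allow only negative definite
fillings. On a Seifert space, a single power already suffices to bound
$b^+$.

\begin{cor}\label{fill}
Let $\xi$ be a contact structure on $Y'=\pm Y$ whose contact class lies in
the image of $U$. Then every strong symplectic filling of $\xi$ has $b^+=0$
if $Y'=Y$, and $b^+\leq1$ if $Y'=-Y$. The Stein fillings of $\xi$ realize
only finitely many pairs $(\chi,\sigma)$.
\end{cor}

\begin{proof}
If $c(\xi)=Uc'$, then $\langle c',U\phi(W,\fs_\omega)\rangle=1$. So
$U\phi(W,\fs_\omega)\neq0$, and proposition~\ref{relative} gives the bounds
on $b^+$. A Stein filling of a rational homology sphere has $b_1=b_3=0$ and
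a non-degenerate intersection form, so $2\chi+3\sigma=2+5b^+-b^-$. By a
theorem of Stipsicz \cite{st}, this number is bounded below in terms of
$(Y',\xi)$. Hence $b^-$ is bounded too.
\end{proof}

Stein fillable structures whose class is divisible by $U$, but not by all
of its powers, can be found in \cite{k}. For Legendrian surgeries on knots
stabilized with both signs, finer information about exact fillings is given
by a different method in \cite{cm}.

\begin{thebibliography}{MMS}

\bibitem[CM]{cm} A.~Christian and M.~Menke.
A JSJ-type decomposition theorem for symplectic fillings.
arXiv:1807.03420.

\bibitem[CG]{cg} D.~Cristofaro-Gardiner.
The absolute gradings on embedded contact homology and Seiberg-Witten Floer
cohomology. {\em Algebr. Geom. Topol.} 13, 2013.

\bibitem[DSS]{dss} I.~Dai, H.~Sasahira and M.~Stoffregen.
Lattice homology and Seiberg-Witten-Floer spectra. arXiv:2309.01253.

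\bibitem[Ec]{ec} M.~Echeverria.
Naturality of the contact invariant in monopole Floer homology under strong
symplectic cobordisms. {\em Algebr. Geom. Topol.} 20, 2020.

\bibitem[Es]{es} H.~Esnault.
Reflexive modules on quotient surface singularities.
{\em J. Reine Angew. Math.} 362, 1985.

\bibitem[FS]{fs} R.~Fintushel and R.~Stern.
Rational blowdowns of smooth 4-manifolds.
{\em J. Differential Geom.} 46, 1997.

\bibitem[HLW]{hlw} He, Li and Wang.
The Seiberg-Witten simple type conjecture. arXiv:2612.19395.

\bibitem[HR]{hr} Y.~Huang and V.~G.~B.~Ramos.
An absolute grading on Heegaard Floer homology by homotopy classes of
oriented 2-plane fields. {\em J. Symplectic Geom.} 15, 2017.

\bibitem[K]{k} \c C.~Karakurt.
Contact structures on plumbed 3-manifolds. {\em Kyoto J. Math.} 55, 2015.

\bibitem[KM]{km} P.~Kronheimer and T.~Mrowka.
{\em Monopoles and three-manifolds}. Cambridge University Press, 2007.

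\bibitem[KLT]{klt} \c C.~Kutluhan, Y.-J.~Lee and C.~H.~Taubes.
HF=HM, I--V. {\em Geom. Topol.} 24, 2020.

\bibitem[LQ]{lq} T.~Liu and Y.~Qin.
Seiberg-Witten simple type and the geography of spin four-manifolds.
arXiv:2612.40427.

\bibitem[M]{m} J.~Morgan.
{\em The Seiberg-Witten equations and applications to the topology of
smooth four-manifolds}. Princeton University Press, 1996.

\bibitem[MMS]{mms} J.~Morgan, T.~Mrowka and Z.~Szab\'o.
Product formulas along $T^3$ for Seiberg-Witten invariants.
{\em Math. Res. Lett.} 4, 1997.

\bibitem[MS]{ms} J.~Morgan and Z.~Szab\'o.
Embedded tori in four-manifolds. {\em Topology} 38, 1999.

\bibitem[MST]{mst} J.~Morgan, Z.~Szab\'o and C.~H.~Taubes.
A product formula for the Seiberg-Witten invariants and the generalized
Thom conjecture. {\em J. Differential Geom.} 44, 1996.

\bibitem[MOY]{moy} T.~Mrowka, P.~Ozsv\'ath and B.~Yu.
Seiberg-Witten monopoles on Seifert fibered spaces.
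{\em Comm. Anal. Geom.} 5, 1997.

\bibitem[MW]{mw} V.~Mu\~noz and B.-L.~Wang.
Seiberg-Witten-Floer homology of a surface times a circle for non-torsion
spin$^c$ structures. {\em Math. Nachr.} 278, 2005.

\bibitem[N]{n} A.~N\'emethi.
On the Ozsv\'ath-Szab\'o invariant of negative definite plumbed
3-manifolds. {\em Geom. Topol.} 9, 2005.

\bibitem[OSS]{oss} P.~Ozsv\'ath, A.~Stipsicz and Z.~Szab\'o.
Planar open books and Floer homology. {\em Int. Math. Res. Not.}, 2005.

\bibitem[OS1]{os1} P.~Ozsv\'ath and Z.~Szab\'o.
The symplectic Thom conjecture. {\em Ann. of Math.} 151, 2000.

\bibitem[OS2]{os2} P.~Ozsv\'ath and Z.~Szab\'o.
On the Floer homology of plumbed three-manifolds.
{\em Geom. Topol.} 7, 2003.

\bibitem[P]{p} H.~Pinkham.
Normal surface singularities with $\mathbb C^*$ action.
{\em Math. Ann.} 227, 1977.

\bibitem[R]{r} V.~G.~B.~Ramos.
Absolute gradings on ECH and Heegaard Floer homology.
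{\em Quantum Topol.} 9, 2018.

\bibitem[S]{s} P.~Safari.
Gluing Seiberg-Witten monopoles. arXiv:math/0311329.

\bibitem[St]{st} A.~Stipsicz.
On the geography of Stein fillings of certain 3-manifolds.
{\em Michigan Math. J.} 51, 2003.

\end{thebibliography}
\end{document}
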